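\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\AR}{\forall\mathbb{R}}
\newcommand{\PT}{\mathbf{P}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Geometric and computational obstructions\\ to a collapse of the real polynomial hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that short existential sentences over the reals cannot tell which of two finite sets of integers has the larger maximum, even when the sets obey the singly exponential bounds of real algebraic geometry. From this we build an oracle, made of such sets, relative to which $\PT=\NP=\ER=\AR$ while each level $\Sigma_k\RR$, $k\geq1$, of the real polynomial hierarchy is strictly contained in the next. Relative to this oracle, a collapse at the first level does not propagate upward, and the second level differs from $\ER^{\ER}$. Relative to a second oracle of the same kind, $\ER$ has no Valiant--Vazirani theorem. The classical counterparts of these three properties hold relative to every oracle. The unrelativized questions remain open.
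\end{abstract}

\section{Introduction}
We study first-order sentences over the real numbers with a fixed number $k$ of alternating quantifier blocks:
\begin{equation}\label{eq:RS}\tag{RS}
 Q_1y_1\in\RR^{d_1}\ \ Q_2y_2\in\RR^{d_2}\ \cdots\ Q_ky_k\in\RR^{d_k}\quad \psi(y_1,\dots,y_k),
\end{equation}
where $\psi$, the \emph{matrix}, is a Boolean combination of polynomial equations and inequalities with integer coefficients. The sentence is $\Sigma_k$ if $Q_1=\exists$ and $\Pi_k$ if $Q_1=\forall$. The languages that reduce in polynomial time to the true sentences of these two kinds form the classes $\Sigma_k\RR$ and $\Pi_k\RR$ of the \emph{real polynomial hierarchy} \cite{BC,SS}. Its first level consists of $\ER=\Sigma_1\RR$ and $\AR=\Pi_1\RR$.

In the classical hierarchy, the second level is $\NP^{\NP}$, and $\NP=\mathbf{coNP}$ makes all levels equal \cite{Sto}. The real versions of both facts are open:
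\begin{enumerate}
\item[(Q1)] Is $\Sigma_2\RR$ equal to $\NP^{\ER}$, or at least to $\ER^{\ER}$?
\item[(Q2)] Does $\ER=\AR$ imply $\Sigma_k\RR=\ER$ for all $k\ge1$?
\end{enumerate}

\subsubsection*{Motivation and goals}
The class $\ER$ has complete problems in geometry, game theory and machine learning \cite{SCM}, and the second level captures problems such as the Hausdorff distance of semi-algebraic sets, see \cite{SS}. The two questions ask whether the first level governs the others. The classical proofs break down at the same point. Once the outer block is fixed, the remaining sentence has real coefficients, whereas $\ER$ is a class of binary languages. For this reason Kirn, Meijer, Miltzow and Bodlaender \cite{KMMB} consider the equality $\ER^{\ER}=\Sigma_2\RR$ unlikely.

The whole hierarchy lies in $\mathbf{PSPACE}$, so a negative answer to either question would separate $\NP$ from $\mathbf{PSPACE}$. We settle their relativized versions, in the model of Meer and Wurm \cite{MW}, where a real machine may submit real numbers to the oracle. An unrestricted real oracle changes the subject: the oracle $\ZZ$ already makes the first level undecidable \cite{MW}. We therefore allow only the following oracles.

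\begin{definition}[Tame oracles]
An \emph{oracle} is a set $O$ of tuples $(w,t)$, where $w$ is a binary string and $t\in\RR$. Write $O_w=\{t\mid (w,t)\in O\}$. The oracle is \emph{tame} if, for some polynomial $p$, each $O_w$ consists of at most $2^{p(|w|)}$ nonnegative integers of at most $2^{p(|w|)}$ bits.
\end{definition}

These bounds come from the unrelativized theory. A finite set defined by an existential formula of length $s$ has at most $2^{s^{O(1)}}$ elements, and they are algebraic numbers of degree and bit size $2^{s^{O(1)}}$ \cite{BPR}.

\subsubsection*{Short existential sentences cannot compare two maxima}
The inequality $\max A_0<\max A_1$ between nonempty finite sets takes one existential and one universal variable to express. Without the universal variable it can be invisible, even if we are told the truth values of \emph{all} short existential sentences.

\begin{theorem}[Invisible maxima]\label{thm:intro}
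For every large $n$ there are disjoint sets $A_0,A_1$ of at most $2^{5n^3}$ positive integers, each of $2^{O(n^2)}$ bits, such that $A_1'=A_1\setminus\{\max A_1\}$ satisfies
\[\max A_1'<\max A_0<\max A_1,\]
and the expansions of the ordered real field by the predicates $(A_0,A_1)$ and by the predicates $(A_0,A_1')$ satisfy the same existential sentences of length at most $2^{n/2}$.
\end{theorem}

We derive Theorem~\ref{thm:intro} from the results of Section~\ref{sec:geo} in Appendix~\ref{app:intro}. The difficulty lies in the bound on the number of bits. Without it, one could color alternately the terms of a long, fast growing sequence. With it, a short sentence can approximate any distance between two elements by repeated squaring, and so can address every scale of the sets directly.

\subsubsection*{Contributions}
\begin{enumerate}
\item \textbf{Geometric side.} We construct sets of digit strings in which every small configuration has a copy that avoids the largest elements (Theorem~\ref{thm:strings}). We then map digit strings to integers of singly exponential length, so that a solution of an existential sentence can be moved from a configuration to any of its copies (Theorem~\ref{thm:transfer}).
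\item \textbf{Computational side.} Relative to a tame oracle, $\PT=\NP=\ER=\AR$ and $\Sigma_k\RR\neq\Sigma_{k+1}\RR$ for every $k\geq1$ (Theorem~\ref{thm:main}). Both (Q1) and (Q2) have negative answers there. Relative to another tame oracle, real witnesses cannot be isolated (Theorem~\ref{thm:isolation}).
\end{enumerate}
We do not decide (Q1) or (Q2) without an oracle.

\subsection*{A first look at related work}
Schaefer and \v{S}tefankovi\v{c} \cite{SS} asked for oracle separations in the real hierarchy. The closest result to ours is due to Hamm, Meijer, Miltzow and Patro \cite{HMMP}, who separate its levels by binary oracles. They do so by transferring separations of the classical hierarchy, so their oracles do not collapse the first level. Meer and Wurm \cite{MW} obtain $\PT=\ER$ relative to a $\mathbf{PSPACE}$-complete set. We know of no earlier oracle that collapses the first level and separates the higher ones. Appendix~\ref{app:related} gives further comparisons and the sources of our techniques.

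\section{Geometric limits of existential sentences}\label{sec:geo}
Throughout this section $n\geq1$ and $m=2^n$. After the preliminaries, Section~\ref{sec:strings} solves a combinatorial version of the problem, in which only the first differing digit of two strings can be observed. Section~\ref{sec:integers} turns strings into integers in such a way that semi-algebraic tests observe nothing more. Section~\ref{sec:transfer} applies this to sentences with an oracle.

\subsection{Preliminaries}
\subsubsection*{Sentences and semi-algebraic sets}
Terms are built from variables and $0,1,+,-,\times$. Relative to an oracle $O$, the matrix in \eqref{eq:RS} may also contain \emph{oracle atoms} $O(g)$, possibly negated, where $g$ is a tuple of terms. Such an atom is true when the value of $g$ belongs to $O$. Sentences are written in binary. One of length $s$ has at most $s$ variables and $s$ atoms, its terms have degree at most $s$, and its tuples have at most $s$ entries. A \emph{solution} of an existential sentence is an assignment of all its variables that satisfies the matrix.

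The realizable sign conditions of $\sigma\geq2$ real polynomials of degree at most $\Delta\geq2$ in $d$ variables have $(\sigma\Delta)^{O(d)}$ connected components in total \cite[Chapter~7]{BPR}. Restricting to a line and projecting gives the following. Points count as intervals.

\begin{proposition}[Projections along lines]\label{prop:lines}
Let $Y=\{v\in\RR^q\mid\exists y\in\RR^d\ \psi(v,y)\}$, where $\psi$ is a Boolean combination of sign conditions on $\sigma$ real polynomials of degree at most $\Delta$. Every line meets $Y$ in at most $(\sigma\Delta)^{O(d+1)}$ intervals.
\end{proposition}

\subsubsection*{Configurations of digit strings}
We regard the points of $\ZZ^\ell$ as strings of digits, ordered lexicographically.

\begin{definition}[Splits and copies]
The \emph{split} of distinct $u,v\in\ZZ^\ell$ is the pair $(i,u_i-v_i)$, where $i$ is the first position at which they differ. The split of $u$ with itself is empty. A tuple $b=(b_1,\dots,b_q)$ of points is a \emph{copy} of $a=(a_1,\dots,a_q)$ if $(b_p,b_{p'})$ and $(a_p,a_{p'})$ have the same split for all $p,p'$. For $X,X'\subseteq\ZZ^\ell$ we write $X\sqsubseteq X'$ if every tuple of at most $m$ points of $X$, repetitions allowed, has a copy in $X'$.
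\end{definition}

The relation $\sqsubseteq$ is transitive and extends inclusion. The split of two concatenations is determined by the splits of their prefixes and of their suffixes. Copying these separately, we get
\begin{equation}\label{eq:product}
 X\sqsubseteq X'\ \text{ and }\ W\sqsubseteq W'\quad\Longrightarrow\quad X\times W\sqsubseteq X'\times W'.
\end{equation}

\begin{definition}[Admissible sets]
A set $V\subseteq\{-m,\dots,m\}^m\times\{0,1\}$ is \emph{$n$-admissible} if $|V|\le2^{5n^3}$. The \emph{color} $\chi(u)$ of $u\in V$ is its last digit.
\end{definition}

\subsection{Sets of strings with a dispensable maximum}\label{sec:strings}

\begin{theorem}[Dispensable maxima]\label{thm:strings}
There is an $n$-admissible set $V_n$, whose two largest elements are $\tau_0=(1,\dots,1,0)$ and $\tau_1=(1,\dots,1,1)$, such that every tuple of at most $m$ points of $V_n$ has a copy with the same colors in $V_n\setminus\{\tau_0,\tau_1\}$.
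\end{theorem}

The plan is to attach $m$ branches to the path that leads to the maximum, each of which imitates everything further along that path. A tuple that reaches the end of the path must miss a branch, and can be diverted into it. Literal copies would double the size at each branch. To keep the branches small we use the sets
\[U_e=\{u\in\ZZ^{2^e}\mid u\text{ has at most $n$ nonzero digits, each of absolute value at most }2^e\},\qquad e\geq0.\]

\begin{lemma}[Compression]\label{lem:compress}
For all $e\geq0$, $U_e\times U_e\sqsubseteq U_{e+1}$.
\end{lemma}
\begin{proof}
Let $A\subseteq U_e\times U_e$ have at most $2^n$ points. For each proper prefix $\pi$ of a point of $A$, let $f(\pi)$ be a digit that follows $\pi$ in the largest number of points of $A$. Send $u\in A$ to the string $u'$ given by
\[u'_i=u_i-f(u_1,\dots,u_{i-1}).\]
If $u$ and $v$ first differ at $i$, then so do $u'$ and $v'$, and $u'_i-v'_i=u_i-v_i$. Thus splits are preserved. Also $|u'_i|\le2^{e+1}$. Whenever $u'_i\ne0$, at most half of the points beginning with $u_1,\dots,u_{i-1}$ continue with $u_i$. This happens at most $n$ times, so $u'\in U_{e+1}$.
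\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strings}]
For $j=2^{e_1}+\dots+2^{e_r}$ with $e_1<\dots<e_r$, put $D_j=U_{e_1}\times\dots\times U_{e_r}\subseteq\ZZ^j$. Let $D_0$ consist of the empty string. We claim that
\begin{equation}\label{eq:carry}
 \{0,1\}\times D_j\sqsubseteq D_{j+1}.
\end{equation}
Let $e$ be the position of the lowest zero bit of $j$. Then $D_j=U_0\times\dots\times U_{e-1}\times D'$ and $D_{j+1}=U_e\times D'$ for the same set $D'$. We have $\{0,1\}\subseteq U_0$, and $e$ applications of Lemma~\ref{lem:compress} and \eqref{eq:product} give $U_0\times(U_0\times\dots\times U_{e-1})\sqsubseteq U_e$. This proves \eqref{eq:carry}.

Define
\[X_0=D_0,\qquad X_{j+1}=(\{0\}\times D_j)\cup(\{1\}\times X_j),\qquad V_n=X_m\times\{0,1\}.\]
By induction, $X_j\sqsubseteq D_j$. Indeed, given a tuple in $X_{j+1}$, keep the points that begin with $0$ and copy the suffixes of the others into $D_j$. This gives $X_{j+1}\sqsubseteq\{0,1\}\times D_j$, and \eqref{eq:carry} applies. Unfolding the definition, with $1^i$ denoting a string of $i$ ones,
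\[X_m=\{1^m\}\cup H_0\cup\dots\cup H_{m-1},\qquad H_i=\{1^i0\}\times D_{m-1-i}.\]
In particular $\tau_0$ and $\tau_1$ are the largest elements of $V_n$. Two properties remain.
\begin{enumerate}
\item \emph{Copies.} It suffices to prove $X_m\sqsubseteq X_m\setminus\{1^m\}$, since the colors can then be appended unchanged. A tuple that avoids $1^m$ is its own copy. Any other tuple of at most $m$ points misses some $H_i$. Its points that begin with $1^{i+1}$ have suffixes in $X_{m-1-i}$. Copy these suffixes into $D_{m-1-i}$ and replace the prefix by $1^i0$. Splits among the moved points are preserved. Every other point lies in some $H_{i'}$ with $i'<i$, so its split with a moved point occurs within the first $i$ digits, which have not changed.
\item \emph{Admissibility.} For $j<m$, the set $D_j$ has at most $n$ factors $U_e$, all with $e<n$. So all digits are at most $m$ in absolute value. A point of $U_e$ is a sum of $n$ strings with at most one nonzero digit, whence $|U_e|\le(2^e(2^{e+1}+1))^n\le2^{2n^2}$. Therefore $|V_n|\le2(m2^{2n^3}+1)\le2^{5n^3}$.\qedhere
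\end{enumerate}
\end{proof}

\subsection{From digit strings to integers}\label{sec:integers}
Reading a string as a number in a large base is not enough. One could subtract the leading digit from a difference and inspect the digits below it, which copies do not preserve. We use a random polynomial in the digits instead.

For $\alpha,\beta\in\NN^\ell$, write $\beta\prec\alpha$ if $\beta_i<\alpha_i$ at the \emph{last} position where they differ. Put $u^\alpha=\prod_iu_i^{\alpha_i}$. For a tuple $a$ of points, $a^\alpha$ is the vector $(a_1^\alpha,\dots,a_q^\alpha)$, and other maps are applied to tuples in the same way. Let $\gamma_1\prec\dots\prec\gamma_M$ enumerate
\[E=\Bigl\{\alpha\in\NN^{m+1}\Bigm|\prod_i(\alpha_i+1)\le m\Bigr\}.\]
An element of $E$ has at most $n$ nonzero entries, and their sum is less than $m$. Hence $M\le(m(m+1))^n\le2^{3n^2}$, and $|u^\alpha|\le m^m$ whenever $\alpha\in E$ and $u$ lies in an $n$-admissible set.

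Let $V$ be $n$-admissible and let $R$ be a positive integer. Draw $r_1,\dots,r_M$ and $\rho_u$, $u\in V$, independently and uniformly from $\{1,\dots,R\}$, and set
\begin{equation}\label{eq:z}
 z(u)=\sum_{j=1}^Mr_j\,\Lambda^{M+1-j}\,u^{\gamma_j}+\rho_u,\qquad\Lambda=2(M+1)R\,m^{3m^2}.
\end{equation}

\begin{theorem}[Copies are indistinguishable]\label{thm:embed}
The map $z\colon V\to\ZZ$ is always strictly increasing, with $R\le z(u)\le(R+1)\Lambda^M$. Let $a$ be a tuple of $q\le m$ distinct points of $V$ and let $b$ be a copy of $a$ in $V$. If a fixed set $Y\subseteq\RR^q$ meets every line in at most $C$ intervals, then
\[\Pr\bigl[z(a)\in Y\text{ and }z(b)\notin Y\bigr]\le 8qC/R.\]
\end{theorem}

The proof rests on the fact that a tuple and its copies have the same first nonzero moment, whatever the weights.

\begin{lemma}[Leading moments]\label{lem:moments}
Let $a$ be a tuple of $q$ distinct points of $\ZZ^\ell$, let $b$ be a copy of $a$, and let $c\in\RR^q\setminus\{0\}$. There is $\alpha\in\NN^\ell$ with $\prod_i(\alpha_i+1)\le|\supp c|$ such that
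\[\ip{c}{a^\beta}=\ip{c}{b^\beta}=0\quad\text{for all }\beta\prec\alpha,\qquad\ip{c}{a^\alpha}=\ip{c}{b^\alpha}\ne0.\]
\end{lemma}
\begin{proof}
We use induction on $\ell$. If $\ell=0$, then $q=1$ and the empty exponent works. For $\ell\geq1$, group the indices $p$ according to the first $\ell-1$ digits of $a_p$. The tuple $b$ gives the same groups. The prefixes, one for each group, form tuples $a'$ and $b'$ of distinct points, and $b'$ is a copy of $a'$. Within a group $G$, the last digits $s_p$ of the $a_p$ are distinct, and those of the $b_p$ are $s_p+d_G$ for a constant $d_G$.

For a group that meets $\supp c$, let $e_G$ be the least integer $e\geq0$ with $\sum_{p\in G}c_ps_p^e\ne0$. Vandermonde matrices are invertible, so $e_G$ exists and $e_G+1\le|G\cap\supp c|$. Put $e=\min_Ge_G$, and $c'_G=\sum_{p\in G}c_ps_p^e$ for every group. Then $c'\ne0$. Each $G\in\supp c'$ has $e_G=e$, so $(e+1)|\supp c'|\le|\supp c|$. By the binomial formula, for every group,
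\[\sum_{p\in G}c_p(s_p+d_G)^f=\sum_{p\in G}c_ps_p^f=\begin{cases}0&\text{if }f<e,\\c'_G&\text{if }f=e.\end{cases}\]
Consequently both moments of exponent $(\beta',f)$ vanish when $f<e$. When $f=e$ they equal $\ip{c'}{(a')^{\beta'}}$ and $\ip{c'}{(b')^{\beta'}}$. Take $\alpha=(\alpha',e)$, where $\alpha'$ is given by the induction hypothesis for $a',b',c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
We begin with an estimate. Let $w$ be a tuple in $V$, let $\|c\|_1\le m^{2m^2+1}$, and suppose $\ip{c}{w^{\gamma_j}}=0$ for all $j<j_0$. By \eqref{eq:z},
\begin{equation}\label{eq:estimate}
 \Lambda^{j_0-M-1}\ip{c}{z(w)}=r_{j_0}\ip{c}{w^{\gamma_{j_0}}}+\varepsilon,\qquad|\varepsilon|\le\frac{(M+1)R\,\|c\|_1m^m}{\Lambda}\le\frac12,
\end{equation}
where $\varepsilon$ depends only on the $r_j$ with $j>j_0$ and on the $\rho_u$.

Since $\gamma_1=0$, the choice $c=(1)$, $j_0=1$ gives the bounds on $z(u)$. Suppose that $u,v$ have split $(i,d)$ with $d\geq1$. The $i$th unit vector is some $\gamma_{j_0}$, and earlier exponents involve only the first $i-1$ digits. So \eqref{eq:estimate} with $c=(1,-1)$ and $w=(u,v)$ gives $z(u)>z(v)$.

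Now consider the $q\times M$ integer matrix with columns $a^{\gamma_1},\dots,a^{\gamma_M}$. As $q\le m$, the exponent given by Lemma~\ref{lem:moments} always lies in $E$, so this matrix has rank $q$. Let $j_1<\dots<j_q$ index the columns that are not in the span of the earlier ones. Let $c^1,\dots,c^q$ be the rows of the inverse of the submatrix they form. Then
\begin{equation}\label{eq:pivots}
 \ip{c^i}{a^{\gamma_j}}=0\quad\text{for }j<j_i,\qquad\ip{c^i}{a^{\gamma_{j_i}}}=1.
\end{equation}
The exponent that Lemma~\ref{lem:moments} attaches to $c^i$ is therefore $\gamma_{j_i}$, and \eqref{eq:pivots} holds for $b$ as well. By Cramer's rule, the entries of $c^i$ are at most $q!\,m^{mq}\le m^{2m^2}$ in absolute value.

Define an invertible linear map $T$ of $\RR^q$ by $T(v)_i=\Lambda^{j_i-M-1}\ip{c^i}{v}$. The set $T(Y)$ also meets every line in at most $C$ intervals. Let $w$ be either $a$ or $b$. By \eqref{eq:estimate}, $T(z(w))_i=r_{j_i}+\varepsilon_i$, where $|\varepsilon_i|\le1/2$ and $\varepsilon_i$ does not depend on $r_1,\dots,r_{j_i}$. Consider the points
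\[P_i=(r_{j_1},\dots,r_{j_i},\ r_{j_{i+1}}+\varepsilon_{i+1},\dots,r_{j_q}+\varepsilon_q),\qquad0\le i\le q.\]
For $i\geq1$, fix all random variables except $r_{j_i}$. Then $P_{i-1}$ and $P_i$ lie on a fixed line parallel to the $i$th axis, at positions $r_{j_i}+\varepsilon_i$ and $r_{j_i}$. If exactly one of them is in $T(Y)$, then $r_{j_i}$ is within $1/2$ of one of at most $2C$ endpoints. This has probability at most $4C/R$.

Thus, except with probability $4qC/R$, we have $z(w)\in Y$ if and only if $P_q\in T(Y)$. The point $P_q=(r_{j_1},\dots,r_{j_q})$ is the same for $a$ and for $b$, which gives the stated bound.
\end{proof}

\subsection{Moving the solutions of existential sentences}\label{sec:transfer}
Fix an $n$-admissible set $V_n$ for every $n\geq1$. Below, $x$ ranges over nonempty binary strings. Given maps $z_x\colon V_{|x|}\to\NN$, a language $B$ and a family $S$ of subsets $S_x\subseteq V_{|x|}$, define
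\[o_x(u)=(1,\chi(u),x,z_x(u)),\qquad O(B,S)=\{(0,w,0)\mid w\in B\}\cup\bigcup_x\{o_x(u)\mid u\in S_x\}.\]
A solution $y$ of an existential sentence \emph{uses} the point $u\in S_x$ if $g(y)=o_x(u)$ for one of the oracle atoms $O(g)$ of the sentence.

\begin{theorem}[Transfer of solutions]\label{thm:transfer}
There are strictly increasing maps $z_x$, whose values have more than $2^{|x|}$ and at most $2^{O(|x|^2)}$ bits, with the following property for all $x$ and $B$, and all $S,S'$ that agree outside $x$.

Let $\varphi$ be an existential sentence of length at most $2^{|x|}$ and let $y$ be a solution relative to $O(B,S)$. Let $a$ list, without repetition, the points of $S_x$ used by $y$. Let $b$ be a copy of $a$ in $S'_x$ with the same colors. Then $\varphi$ has a solution relative to $O(B,S')$ that uses, in $S'_x$, exactly the points of $b$.
\end{theorem}

In particular, all the oracles $O(B,S)$ are tame.

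\begin{proof}
Draw the maps $z_x$ independently by \eqref{eq:z}, with $n=|x|$ and $R=2^{m^\kappa}$ for a large absolute integer constant $\kappa$. Theorem~\ref{thm:embed} gives monotonicity and the bounds on the number of bits.

Fix $x$ and condition on all $z_{x'}$ with $x'\ne x$. Let $\cC$ be the set of tuples with at most $m$ entries that have the form $(0,w,0)$ with $w$ binary, or $o_{x'}(u)$ with $x'\ne x$ and $u\in V_{|x'|}$. Then $|\cC|\le2^{O(m^3)}$.

\paragraph{Scenarios} A \emph{scenario} consists of an existential sentence $\varphi$ of length at most $m$, a number $q\le m$, colors $\chi_1,\dots,\chi_q$, and, for each oracle atom $O(g)$ of $\varphi$, a truth value together with one of the following conditions on $y$ and $v\in\RR^q$:
\begin{enumerate}
\item[(a)] $g(y)=o$, for a specified $o\in\cC$;
\item[(b)] $g(y)=(1,\chi_p,x,v_p)$, for a specified $p$;
\item[(c)] $g(y)\notin\cC$, and $g(y)\ne(1,\chi_p,x,v_p)$ for all $p$.
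\end{enumerate}
Let $Y$ be the set of $v$ for which some $y$ satisfies these conditions and also satisfies the matrix of $\varphi$, with the oracle atoms replaced by the given truth values. For each $v\in Y$, choose such a point $y(v)$. Neither $Y$ nor this choice depends on $z_x$. There are $2^{O(m^4)}$ scenarios. By Proposition~\ref{prop:lines}, each $Y$ meets every line in at most $C=2^{O(m^4)}$ intervals.

\paragraph{Choice of the maps} For each scenario, each $q$-tuple $a$ of distinct points of $V_n$ and each copy $b$ of $a$ in $V_n$, consider two events:
\begin{enumerate}
\item[(E1)] $z_x(a)\in Y$ and $z_x(b)\notin Y$;
\item[(E2)] $z_x(b)\in Y$, and for some oracle atom $O(g)$ and some $u\in V_n$ outside $b$, the last entry of $g(y(z_x(b)))$ equals $z_x(u)$.
\end{enumerate}
By Theorem~\ref{thm:embed}, (E1) has probability at most $8mC/R$. For (E2), fix everything except $\rho_u$. Then $z_x(b)$ is fixed, while $z_x(u)$ is uniform over $R$ values. So (E2) has probability at most $m|V_n|/R$.

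There are at most $|V_n|^{2m}$ pairs $(a,b)$ for each scenario. The probability that any of the events occurs for this $x$ is thus at most $2^{O(m^4)}/R$, which is at most $8^{-n}$ for all $n\ge1$ if $\kappa$ is large. Since $\sum_{n\geq1}2^n8^{-n}<1$, we can fix the maps so that no event occurs for any $x$.

\paragraph{Transfer} Take $\varphi,y,a,b$ as in the statement. Form the scenario with the colors of $a$ and the actual truth values of the oracle atoms at $y$. Give an atom the condition (a) if $g(y)\in\cC$, the condition (b) if $g(y)=o_x(a_p)$, and the condition (c) otherwise. Atoms of kind (b) are true. Atoms of kind (c) are false, because $a$ lists all the used points of $S_x$.

The point $y$ shows that $z_x(a)\in Y$. As (E1) fails, $z_x(b)\in Y$. Put $y'=y(z_x(b))$ and evaluate the atoms at $y'$ relative to $O(B,S')$.
\begin{itemize}
\item An atom of kind (a) keeps its truth value, since the two oracles agree on $\cC$.
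\item An atom of kind (b) has argument $o_x(b_p)$ with $b_p\in S'_x$, so it is true.
\item An atom of kind (c) has an argument outside $\cC$ and different from every $o_x(b_p)$. As (E2) fails, the argument differs from every other $o_x(u)$ too. So the atom is false.
\end{itemize}
Hence $y'$ is a solution. Every index $p$ occurs in an atom of kind (b), so the points of $S'_x$ that $y'$ uses are exactly those of $b$.
\end{proof}

Take now the sets $V_n$ of Theorem~\ref{thm:strings}. For a function $h$ from nonempty binary strings to $\{0,1\}$, let $O(B,h)$ be the oracle $O(B,S)$ in which $S_x=V_{|x|}$ if $h(x)=1$, and $S_x=V_{|x|}\setminus\{\tau_1\}$ if $h(x)=0$.

\begin{corollary}[Hidden bits]\label{cor:hidden}
Let $O=O(B,h)$.
\begin{enumerate}
\item The sets $O_{10x}$ and $O_{11x}$ are nonempty, and $h(x)=1$ if and only if $\max O_{10x}<\max O_{11x}$.
\item For fixed $B$, the truth of an existential sentence of length $s$ depends only on the values $h(x)$ with $2^{|x|}<s$.
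\end{enumerate}
\end{corollary}
\begin{proof}
Both colors occur in $V_{|x|}\setminus\{\tau_1\}$, the largest point of $S_x$ has color $h(x)$, and $z_x$ is increasing. This is the first claim. For the second, only strings with $|x|<s$ can occur in an atom, so it suffices to change one value $h(x)$ with $2^{|x|}\geq s$. A solution uses at most $s$ points of $S_x$. By Theorem~\ref{thm:strings}, they have a copy with the same colors that avoids $\tau_1$, and this copy is present for both values of $h(x)$. By Theorem~\ref{thm:transfer}, a sentence that is true for one value is true for the other.
\end{proof}

\section{Computational consequences for the real polynomial hierarchy}

\subsection{Preliminaries on relativized classes}
\subsubsection*{The classes}
A language is in $\Sigma_k\RR^O$ (resp.\ $\Pi_k\RR^O$) if it has an ordinary polynomial-time many-one reduction to the $\Sigma_k$ (resp.\ $\Pi_k$) sentences that are true relative to $O$. The Cook--Levin encoding of real computations \cite{BSS}, with queries written as oracle atoms, identifies these classes with those defined by constant-free real oracle machines. For $k=1$ this is the class $\ER^O$ of \cite{MW}. The Turing machines behind $\PT^O$ and $\NP^O$ query tuples $(w,t)$ with $t$ an integer written in binary. We have $\PT^O\subseteq\NP^O\subseteq\ER^O$.

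\subsubsection*{Sample points and circuits}
We need two known results. The first is the construction behind the singly exponential decision procedure for \eqref{eq:RS}.

\begin{proposition}[Trees of sample points {\cite[Section~14.1]{BPR}}]\label{prop:tree}
Fix $k$. Consider $\sigma\geq2$ real polynomials of degree at most $s\geq2$ in $k$ blocks of at most $s$ variables. There is a rooted tree of depth $k$ with at most $\sigma^{s^{O(k)}}$ nodes, whose nodes at depth $i$ carry values of the $i$th block, with the following property. Every sentence \eqref{eq:RS} whose matrix is a Boolean function of the signs of these polynomials keeps its truth value when each quantifier is restricted to the children of the node chosen before it, starting from the root.
\end{proposition}

The second concerns circuits with alternating layers of AND and OR gates of unbounded fan-in, whose inputs are variables and their negations. The \emph{Sipser function} is the following function of the $2^{kn}$ values of $h$ on $\{0,1\}^{kn}$:
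\[F_{k,n}(h)=\bigl[\exists x_1\in\{0,1\}^n\ \forall x_2\in\{0,1\}^n\cdots Q_kx_k\in\{0,1\}^n\quad h(x_1\cdots x_k)=1\bigr].\]
Its \emph{dual} is obtained by exchanging $\exists$ and $\forall$.

\begin{theorem}[Depth hierarchy {\cite[Chapter~6]{Has}}]\label{thm:hastad}
Fix $k\geq2$ and a polynomial $p$. For all large $n$, neither $F_{k,n}$ nor its dual has a circuit of depth $k$, size at most $2^{p(n)}$ and bottom fan-in at most $p(n)$.
\end{theorem}

\subsection{The hierarchy can be infinite while $\ER=\PT$}

\begin{theorem}[No upward collapse]\label{thm:main}
There is a tame oracle $O$ such that
\[\PT^O=\NP^O=\ER^O=\AR^O\subsetneq\Sigma_2\RR^O\subsetneq\Sigma_3\RR^O\subsetneq\cdots.\]
Relative to $O$, the classes $\NP^{\ER}$, $\ER^{\ER}$ and $\mathbf{PH}^{\ER}$ all equal $\PT$, so none of them contains $\Sigma_2\RR$.
\end{theorem}

We store the answers to existential sentences in $B$ and diagonalize with $h$. The diagonalization needs the following lemma.

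\begin{lemma}\label{lem:circuit}
Fix $k\geq1$. For every $B$ and every $\Pi_k$ sentence of length $s$, its truth value relative to $O(B,h)$ is computed from the bits $h(x)$ by a circuit of depth $k+1$, with an AND gate on top, of size $2^{s^{O(k)}}$ and bottom fan-in at most $s$.
\end{lemma}
\begin{proof}
Only $2^{O(s^3)}$ tuples with at most $s$ entries belong to $O(B,h)$ for some $h$. Collect the polynomials of the equations and inequalities of the sentence. Add the entries of $g-o$, for each oracle atom $O(g)$ and each such tuple $o$ with as many entries as $g$. For every $h$, the matrix is a Boolean function of the signs of these polynomials. So one tree from Proposition~\ref{prop:tree} serves for all $h$. It gives $k$ layers of gates, starting with AND.

At a leaf, each oracle atom has a fixed argument, so its truth value is a constant or a single bit $h(x)$. The matrix is then a function of at most $s$ bits. Write it in conjunctive normal form if the $k$th layer consists of AND gates, and in disjunctive normal form otherwise. Merge its top gate into that layer.
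\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $h$, let $B_h$ be the set of existential sentences that are true relative to $O(B_h,h)$. This is a definition by induction on the length, because a sentence of length $s$ can consult $B_h$ only on shorter strings. Write $O^h=O(B_h,h)$. This oracle is tame. One query decides any existential sentence, so $\PT^{O^h}=\NP^{O^h}=\ER^{O^h}$. Taking complements, this class also equals $\AR^{O^h}$.

\paragraph{Observation 1} \emph{The strings of length at most $s$ in $B_h$ are determined by the values $h(x)$ with $2^{|x|}<s$.}

Let $h$ and $h'$ agree on these values. By induction on $s$, the sets $B_h$ and $B_{h'}$ agree below length $s$. An existential sentence of length $s$ has the same truth value relative to $O(B_h,h)$ and $O(B_h,h')$, by Corollary~\ref{cor:hidden}. It has the same value relative to $O(B_h,h')$ and $O(B_{h'},h')$, since it consults only shorter strings.

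\paragraph{Observation 2} \emph{For every $h$ and $k\geq1$, the language $L_k(h)=\{1^n\mid n\geq1,\ F_{k,n}(h)=1\}$ belongs to $\Sigma_{k+1}\RR^{O^h}$.}

By Corollary~\ref{cor:hidden}, the condition $h(x)=1$ is equivalent to each of
\begin{align*}
&\exists t\,\forall t'\quad O(1,1,x,t)\wedge\bigl(O(1,0,x,t')\Rightarrow t'<t\bigr),\\
&\forall t'\,\exists t\quad O(1,0,x,t')\Rightarrow\bigl(O(1,1,x,t)\wedge t'<t\bigr).
\end{align*}
In the definition of $F_{k,n}$, replace each binary variable by a real variable $\xi$ restricted by $\xi^2=\xi$. Substitute the first formula if $Q_k=\exists$ and the second otherwise. The result is a $\Sigma_{k+1}$ sentence.

\paragraph{Diagonalization} We construct $h$ with $L_k(h)\notin\Pi_k\RR^{O^h}$ for all $k\geq1$. Enumerate the pairs $(k,f)$, where $f$ is a polynomial-time map from strings to $\Pi_k$ sentences. When we come to $(k,f)$, finitely many values of $h$ have been fixed. Take $n$ large, so that no value at length $kn$ is fixed and $s=|f(1^n)|\le2^{kn}$. Set to $0$ all unfixed values at lengths up to $s$, except those at length $kn$.

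By Observation 1, the set $B_h$ is now determined up to length $s$. So the truth of $f(1^n)$ relative to $O^h$ depends only on the values of $h$ at length $kn$. By Lemma~\ref{lem:circuit}, it is computed from them by a circuit of depth $k+1$ with an AND gate on top, of size $2^{n^{O(1)}}$ and bottom fan-in $n^{O(1)}$.

Suppose this circuit computed $F_{k,n}$. Take the conjunction of $2^n$ copies of it on disjoint variables and merge the top gates. This would be a circuit of depth $k+1$ for the dual of $F_{k+1,n}$, which Theorem~\ref{thm:hastad} excludes for large $n$. We can therefore fix $h$ at length $kn$ so that the truth value of $f(1^n)$ differs from $F_{k,n}(h)$. Later stages change neither, so $f$ is not a reduction of $L_k(h)$. Values that are never fixed are set to $0$.

Let $O=O^h$. With Observation 2, we have $\Sigma_{k+1}\RR^O\not\subseteq\Pi_k\RR^O$ for all $k\geq1$. If $\Sigma_k\RR^O=\Sigma_{k+1}\RR^O$, then $\Pi_k\RR^O\subseteq\Sigma_k\RR^O$. Taking complements gives $\Pi_k\RR^O=\Sigma_k\RR^O=\Sigma_{k+1}\RR^O$, a contradiction. So all the inclusions are strict.

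Finally, a query to a language of $\ER^O=\PT^O$ can be answered by a polynomial-time computation with oracle $O$. Such queries add no power to $\NP^O$, $\ER^O$ or $\mathbf{PH}^O$, and these classes all equal $\PT^O$.
\end{proof}

\subsection{Real witnesses cannot be isolated}
An \emph{isolating reduction} for a language $L$ is a randomized polynomial-time oracle Turing machine that outputs an existential sentence, subject to two requirements. On inputs outside $L$, the sentence is always false. On inputs in $L$, it has exactly one solution with positive probability. For $\NP$ and Boolean formulas, the theorem of Valiant and Vazirani \cite{VV} provides such reductions relative to every binary oracle, with inverse polynomial probability.

\begin{theorem}[No isolation]\label{thm:isolation}
There are a tame oracle $O$ and a language in $\ER^O$ that has no isolating reduction relative to $O$.
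\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:transfer} to the admissible sets $V_n=\{0,1\}^{n+1}\times\{0\}^{m-n}$. We use an oracle $O=O(\emptyset,S)$ in which each $S_x$ is $\emptyset$ or $V_{|x|}$. The language $L=\{1^n\mid n\geq1,\ S_{1^n}\ne\emptyset\}$ is in $\ER^O$, by the sentences $\exists t\ O(1,0,1^n,t)$.

Suppose that a sentence $\varphi$ of length at most $2^n$ has exactly one solution when $S_{1^n}=V_n$. We claim that $\varphi$ remains true when $S_{1^n}$ is replaced by $\emptyset$. Let $a$ list the points of $S_{1^n}$ used by the solution. There are at most $2^n<|V_n|$ of them. If there is at least one, then for some binary string $\pi$ of length at most $n$, exactly one of $\pi0$ and $\pi1$ is a prefix of a point of $a$. Flip the digit after $\pi$ in all the points of $a$ that begin with $\pi$. This gives a copy of $a$ with the same colors and a different set of points. Theorem~\ref{thm:transfer} then yields a second solution, which is impossible. So $a$ is empty, and the same theorem with $S'_{1^n}=\emptyset$ proves the claim.

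Now treat the machines one at a time. Choose $n$ such that $S_{1^n}$ is not yet fixed and the running time $s$ on input $1^n$ is at most $2^n$. Set to $\emptyset$ all other unfixed $S_x$ with $|x|\le s$. The values of $z_{1^n}$ have more than $2^n$ bits, so the machine cannot query them, and its possible outputs do not depend on $S_{1^n}$. If none of them has exactly one solution when $S_{1^n}=V_n$, make this choice. Otherwise put $S_{1^n}=\emptyset$. Then $1^n\notin L$, but by the claim some output is true. In both cases the machine fails.
\end{proof}

\section{Conclusion}
Three standard properties of the polynomial hierarchy fail over the reals relative to oracles that respect the usual bounds on cardinality and bit size. A positive answer to (Q1) or (Q2) must therefore use more about finite semi-algebraic sets than these bounds and a membership test. One possibility is to evaluate their defining polynomials away from the zeros, which our oracles do not allow. We do not know whether Theorem~\ref{thm:main} holds for oracles that evaluate polynomials of exponential degree.

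\appendix
\section{Comparing two maxima}\label{app:intro}
\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take $V_n$ from Theorem~\ref{thm:strings}, the map $z_x$ for $x=1^n$ from Theorem~\ref{thm:transfer}, and $A_c=\{z_x(u)\mid u\in V_n,\ \chi(u)=c\}$. Since $z_x$ is strictly increasing, the sets are disjoint, and their two largest elements are $z_x(\tau_0)\in A_0$ and $z_x(\tau_1)\in A_1$. This gives the inequalities. In a sentence of length at most $2^{n/2}$, replace each atom $A_c(g)$ by $O(1,c,x,g)$. The length grows by a factor $O(n)$, so it stays below $2^n$ for large $n$. The two expansions correspond to $h(x)=1$ and $h(x)=0$, and Corollary~\ref{cor:hidden} applies.
\end{proof}

\section{Related work and sources of the techniques}\label{app:related}
The levels of the real hierarchy do have an oracle description when the oracle accepts real inputs \cite{KMMB}. Theorem~\ref{thm:main} shows that no relativizing argument can restrict those inputs to binary strings. The recent upper bounds in the counting hierarchy \cite{Mei,OAI} do not answer (Q1) or (Q2). Meiburg \cite[Section~4.1]{Mei} describes the obstacle to using a binary oracle for $\ER$, and computes with exponentially large representations of sample points instead.

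The use of a self-encoding oracle goes back to Baker, Gill and Solovay \cite{BGS}. Diagonalization through constant-depth circuits is due to Furst, Saxe and Sipser \cite{FSS}, with the lower bounds of Yao \cite{Yao} and H{\aa}stad \cite{Has}. Restricting real quantifiers to finite ranges in order to obtain such circuits is the method of \cite{HMMP}, which Lemma~\ref{lem:circuit} adapts to tame oracles. Corollary~\ref{cor:hidden} is the new ingredient that lets the encoding and the diagonalization share one oracle.

Lemma~\ref{lem:compress} is a heavy-child argument of the kind used for small universal trees \cite{JL}. The blocks of $D_j$ merge as in the logarithmic method of Bentley and Saxe \cite{BS}. That the lexicographic standard monomials of a finite point set depend only on its prefix tree is known from the work of Cerlienco and Mureddu \cite{CM} and of Felszeghy, R\'ath and R\'onyai \cite{FRR}. Lemma~\ref{lem:moments} is a version of this fact that also tracks the value of the leading moment.

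Point sets on which a semi-algebraic predicate depends only on an order or on a pattern of splits occur in geometric Ramsey theory, as fast growing sequences \cite{BM} and in stepping-up constructions \cite{CFPSS,EMRS}. Theorem~\ref{thm:embed} serves all short sentences at once, on the real line, with integers whose length is quasi-polynomial in $m$.

\end{document}
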